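\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\filt}{{\rm filt}}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\title{The cost of multilevel splitting algorithms in the small noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the reaction coordinate governs the error of splitting algorithms for small noise diffusions, when the number of replicas is fixed or subexponential. The replicas follow the drift reflected in the level sets of the reaction coordinate, and in general they miss the instanton. We obtain the exact exponential order of the number of independent runs that Adaptive Multilevel Splitting requires, and a matching lower bound for all splitting algorithms that treat surviving replicas symmetrically. For the overdamped Langevin dynamics the optimal order is $\exp(\beta\int\sin^2\theta\,dV)$, where $\theta$ is the angle between the minimum energy path and the gradient of the reaction coordinate. We also compute the exponent of the variance in the order of limits left open by C\'erou, Martel and Rousset.
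\end{abstract}

\section{Introduction}

A splitting estimator is unbiased for every reaction coordinate, yet an average of millions of its realizations can be far too small. This paper explains when this happens and how many realizations are needed to avoid it.

\subsection{Motivation and mathematical setting}

We study the diffusion in $\R^d$
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sqrt{2\eps}\,\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
and the probability $p=\P(\tau_B<\tau_A)$ that it enters a set $B$ before a set $A$. The model case is the overdamped Langevin dynamics, where $b=-\nabla V$, $\sigma={\rm Id}$, $\eps=\beta^{-1}$, and $A$ and $B$ surround two minima of $V$. As $\eps\to0$, $p$ is exponentially small, and the paths that realize the event typically gather around one curve, the instanton. Direct simulation needs about $1/p$ paths. One would like a method whose cost is subexponential, that is $e^{o(1/\eps)}$.

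\subsection{Splitting algorithms and apparent bias}

A splitting algorithm ranks replicas of \eqref{eq:sde} by the largest value of a reaction coordinate $\xi:\R^d\to\R$ that they reach before $A$. It discards the replicas that fail to pass some level and duplicates the others. In Adaptive Multilevel Splitting (AMS) \cite{CG}, there are $N$ replicas and the $k$ lowest are replaced at each iteration.

Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset \cite{BGGLR} proved that the estimator $\hat p$ is unbiased for all $\xi$, $N$ and $k$. They recommended averaging a large number $M$ of independent runs with a moderate $N$. Their experiments also show an ``apparent bias'': for some $\xi$, the average stays well below $p$ until $M$ is very large, and this worsens as $\beta$ grows. They point out that theory says little about the effect of $\xi$ on this error.

\subsection{Main results and outline}

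Let $a=\sigma\sigma^T$. Our results are expressed through
\begin{equation}\label{eq:lambda}
\lambda=\frac{(-b\cdot\nabla\xi)_+}{\nabla\xi\cdot a\nabla\xi},\qquad \tilde b=b+2\lambda\,a\nabla\xi .
\end{equation}
Where $b$ points towards lower levels, $\tilde b$ is the reflection of $b$ in the level set of $\xi$, for the metric $a^{-1}$. We call it the \emph{mirror drift}. Under assumptions stated in each section, we prove the following.
\begin{itemize}
\item A splitting algorithm with subexponentially many replicas, which treats the survivors symmetrically, multiplies the chance of seeing a path by at most $\exp(\eps^{-1}\int\lambda\,d\xi)$, up to subexponential factors (Theorem~\ref{th:amp}). The levels and the amount of splitting may be chosen adaptively in any way.
\item The replicas of every such algorithm follow the solution $\psi$ of $\dot\psi=\tilde b(\psi)$. A typical run of AMS estimates the probability of following $\psi$ instead of $p$ (Theorem~\ref{th:mirror}). An exponentially large apparent bias thus occurs even with a single channel.
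\item For every fixed $N$ and $k$, there is a sharp, explicit exponential threshold for the number of runs that AMS needs. As $N$ grows, it tends to a lower bound valid for the whole class above (Theorem~\ref{th:runs}). For the Langevin dynamics this optimal number of runs is
\begin{equation}\label{eq:arrhenius}
\exp\Big(\beta\int\sin^2\theta\,dV+o(\beta)\Big),\quad\text{against}\quad \exp\Big(\beta\int dV+o(\beta)\Big)\ \text{for direct simulation}.
\end{equation}
The integrals run along the minimum energy path up to the saddle point, and $\theta$ is the angle between this path and $\nabla\xi$. A subexponential total cost is possible if and only if $\theta\equiv0$ there.
\item We find the exponent of the second moment of AMS at fixed $N$ up to a factor $1+O(1/N)$. This gives the exact exponent of the variance in the limit $\eps\to0$ followed by $N\to\infty$ (Theorem~\ref{th:var}).
\end{itemize}

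The closest earlier work is that of C\'erou, Martel and Rousset \cite{CMR}. Starting from the central limit theorem of \cite{CDGR}, they compute the exponent of the variance when $N\to\infty$ first and $\eps\to0$ second. They state the limit at fixed $N$ as an open problem. We show that their formula is the two-link case of a minimization over chains of arbitrary length. At finite $N$, the law of $\hat p$ was understood in the idealized setting \cite{GHM,BLR}, where the geometry of $\xi$ plays no role. For splitting with levels and offspring numbers prescribed in advance, Glasserman, Heidelberger, Shahabuddin and Zajic \cite{GHSZ} found necessary conditions for efficiency and identified apparent bias, and Dean and Dupuis \cite{DD} analyzed cost and variance through subsolutions. In those schemes the replicas do not interact. It is also known to practitioners of forward flux sampling that few paths and a poor coordinate can give wrong results \cite{AVW}.

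We borrow the framework of stopping levels from \cite{BGGLR}, and the use of the level as a time variable from \cite{BGGLR,CDGR}. The spine of Section~\ref{sec:runs} adapts a classical construction \cite{LPP,ADH,AD}. Reading a sample size from a size-biased law is the principle of \cite{CD}. The chains of Section~\ref{sec:var} are the analogue of the coalescence expansion in \cite{CDG}. The main new tools are Lemma~\ref{lem:family} and the integral equation \eqref{eq:volterra}.

Section~\ref{sec:setting} defines the algorithms. Sections~\ref{sec:amp} to~\ref{sec:var} each state and prove one of the four theorems. Section~\ref{sec:conc} gives practical consequences and lists what remains open.

\subsection{Notation}

\begin{itemize}
\item Limits are taken as $\eps\to0$, estimates are meant for small $\eps$, and ``w.h.p.'' means with probability tending to one. The constants $c,C>0$ do not depend on $\eps$. We write $\P_v$ for the law of the diffusion started at $v$, and $\calL=b\cdot\nabla+\eps\,a:\nabla^2$ for its generator.
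\item The action of a path $\phi$ is $I(\phi)=\frac14\int|\dot\phi-b(\phi)|_{a^{-1}}^2dt$, where $|u|_{a^{-1}}^2=u\cdot a^{-1}u$.
\item We use three standard facts \cite{FW,DZ}. First, on bounded time intervals $X$ satisfies a large deviation principle with good rate function $I$, uniformly for starting points in compact sets. Second (Varadhan's bound), $\limsup\eps\log\E[e^{f(X)/\eps}\one_F(X)]\le\sup_F(f-I)$ if $F$ is closed and $f$ is bounded and upper semicontinuous. Third, if a compact set contains no forward orbit of $b$, then for each $L$ there is $T$ such that $X$ stays in it during $[0,T]$ with probability at most $e^{-L/\eps}$.
\end{itemize}

\section{Splitting algorithms for small noise diffusions}\label{sec:setting}

\subsection{The diffusion and the reaction coordinate}

The following assumption holds throughout. The initial and final levels are normalized to $0$ and~$1$.

\begin{Ass}\label{ass:basic}
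The coefficients $b$ and $\sigma$ are $C^2$, bounded with their derivatives, and $a$ is uniformly elliptic. The function $\xi$ is $C^3$ with bounded derivatives, and $\xi(x_0)=0$. For some $h>0$, $|\nabla\xi|$ is bounded below on the slab $\Sigma=\{-h\le\xi\le1+h\}$. The set $A\subset\{\xi\le-h\}$ is closed and the set $B\subset\{\xi>1\}$ is open.
\end{Ass}

For a continuous path $x$, set
\[
m_t=\max_{t'\le t}\xi(x_{t'}),\qquad \Xi(x)=\sup_{t<\tau_A}\xi(x_t),\qquad T_z=\inf\{t<\tau_A:\xi(x_t)>z\}.
\]
If $\Xi(x)>z$, we call $x[z]=x_{T_z}$ the \emph{entrance point} at level $z$. We write $p_z(v)=\P_v(\Xi>z)$. The $\sigma$-field $\filt_z$ is generated by $T_z$ and the path stopped at $T_z$. The resampling kernel $\pi_z(x,\cdot)$ copies $x$ up to $T_z$ and continues it by an independent solution of \eqref{eq:sde}. It is the Dirac mass at $x$ if $T_z=\infty$.

\subsection{The mirror drift}

On $\Sigma$, let $g=-b\cdot\nabla\xi/(\nabla\xi\cdot a\nabla\xi)$, so that $\lambda=g_+$, and let $\lambda_0=1+\sup_\Sigma\lambda$. For $\mu>0$,
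\begin{equation}\label{eq:gen}
\calL e^{\mu\xi/\eps}=\frac{\mu}{\eps}\,(\nabla\xi\cdot a\nabla\xi)\,\big(\mu-g+O(\eps)\big)\,e^{\mu\xi/\eps}.
\end{equation}
For a path with $\Xi(x)>1$, define
\[
\Lambda(x)=\int_0^1\lambda(x[z])\,dz=\int_0^{T_1}\lambda(x_t)\,dm_t .
\]
Expanding the square gives $|u-b|^2_{a^{-1}}=|u-\tilde b|^2_{a^{-1}}+4\lambda\nabla\xi\cdot u$ for all $u\in\R^d$. If $\phi$ is absolutely continuous, then $\dot m=\nabla\xi\cdot\dot\phi$ almost everywhere on $\{\dot m>0\}$. Hence
\begin{equation}\label{eq:R}
R(\phi):=I(\phi)-\int\lambda(\phi_t)\,dm_t=\frac14\int_{\{\dot m>0\}}|\dot\phi-\tilde b(\phi)|_{a^{-1}}^2dt+\frac14\int_{\{\dot m=0\}}|\dot\phi-b(\phi)|_{a^{-1}}^2dt .
\end{equation}

Let $\calD$ be the set of interior points $v$ of $\Sigma$ such that $\lambda(v)>0$ and the orbit of $b$ from $v$ enters the interior of $A$ without coming back to the level $\xi(v)$. This set is open. We will see that a replica at $v\in\calD$ fails at rate about $\lambda(v)/\eps$ per unit of level.

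\subsection{Neutral splitting algorithms}

A \emph{neutral algorithm with at most $N$ replicas} has the following form.

\paragraph{The initialization step} Draw $n_0\le N$ independent solutions of \eqref{eq:sde}, give each the weight $1/n_0$, and set $Z_0=0$. Then iterate on $q\ge1$.

\paragraph{The level computation step} Choose a stopping level $Z_q\in[Z_{q-1},1]$. This means that $\{Z_q\le z\}$ is determined by the information revealed at earlier iterations and by the current replicas observed through $\filt_z$. The replicas with $\Xi\le Z_q$ are retired and the others survive. If $Z_q=1$, the algorithm stops, and the survivors are called \emph{successful}.

\paragraph{The splitting step} Using only the information available at level $Z_q$, draw branching numbers for the survivors. Their conditional law must be \emph{exchangeable}, with a positive mean, and their sum must be at most $N$. Divide the weights by this mean.

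\paragraph{The resampling step} A survivor $x$ with branching number $j$ is deleted if $j=0$. Otherwise it is kept, and $j-1$ children with the same weight are drawn independently from $\pi_{Z_q}(x,\cdot)$.

\medskip

The number $Q$ of splitting steps is assumed to be almost surely finite. A replica is counted among its own descendants. For $\ph\ge0$ vanishing outside $\{\Xi>1\}$, let $\hat p(\ph)$ be the weighted sum of $\ph$ over the successful replicas. We set $\hat p=\hat p(\one_{\tau_B<\tau_A})$, and $\overline p_M$ is the average of $\hat p$ over $M$ independent runs.

These algorithms belong to the generalized framework of \cite{BGGLR}. Its two modelling assumptions hold because $z\mapsto T_z$ is right-continuous and $X$ is Feller and strong Markov. We use two results of that paper.
\begin{enumerate}[(P1)]
\item Given the information available at a stopping level $Z$, before or after a splitting at that level, the current replicas $X^i$ are independent with laws $\pi_Z(X^i,\cdot)$ \cite[Proposition 4.3, Lemma 4.5]{BGGLR}.
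\item $\E\,\hat p(\ph)\le\E\,\ph(X)$. This follows from the martingale in the proof of \cite[Theorem 4.1]{BGGLR} and Fatou's lemma. Equality holds for AMS.
\end{enumerate}

\subsection{The AMS algorithm}

AMS with parameters $1\le k<N$ is the following neutral algorithm. We take $n_0=N$, and $Z_q$ is the $k$-th smallest value of $\Xi$, capped at $1$. Each of $k$ children picks its parent uniformly and independently among the $N-k$ survivors. There are no ties, since the diffusion exceeds a level as soon as it hits it. The final weights equal $N^{-1}(1-k/N)^Q$. We set
\[
H_n=\sum_{j=n-k+1}^n\frac1j,\qquad \kappa^+=\frac{1}{H_N}\log\frac N{N-k},\qquad\kappa^-=\frac{1}{H_{N-1}}\log\frac N{N-k}.
\]
Then $\kappa^-<1<\kappa^+\le2$, and both constants tend to $1$ as $N\to\infty$, uniformly in $k$.

\begin{Rem}[On other neutral algorithms]
Fixed effort splitting with symmetric resampling and direct forward flux sampling are neutral. So is splitting with prescribed offspring numbers, as long as its population stays below $N$. The definition only excludes favouring one survivor over another, which requires information beyond $\xi$.
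\end{Rem}

\section{The amplification theorem}\label{sec:amp}

\subsection{Statement of the result}

Let $n_r(x)$ be the largest number of non-overlapping subintervals of $[0,T_1]$ on each of which $x$ has diameter at least $r$.

\begin{The}\label{th:amp}
For every $\delta>0$ there is $r>0$ with the following property. For all $K$ and $L$ there are $c,\eps_0>0$ such that, for $\eps<\eps_0$, for every neutral algorithm with at most $N\le e^{c/\eps}$ replicas, and for every measurable $F\subset\{\Xi>1,\ n_r\le K\}$,
\[
\P(\text{some successful replica belongs to }F)\le\E\big[e^{(\Lambda(X)+\delta)/\eps}\one_F(X)\big]+e^{-L/\eps}.
\]
\end{The}

The reason is that a replica cannot be split faster than its close relatives. Near a point $v$, these relatives fail at rate at most $\lambda(v)/\eps$. Splitting at a higher rate would make their number grow exponentially.

\subsection{Proof of Theorem~\ref{th:amp}}

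Given a deterministic level, we may insert an iteration at that level, with all branching numbers equal to one, before any splitting there. This does not change the algorithm. We call such an iteration a \emph{checkpoint}. A path with $\Xi>y'$ is \emph{calm} on the block $[y,y']$ if its diameter on $[T_y,T_{y'}]$ is less than~$r$. The next proposition is proved in Section~\ref{sec:proofblock}.

\begin{Pro}\label{pro:block}
For $\delta\in\,]0,1/2[$ there are $r,r',c_1>0$ such that the following holds for small $\eps$, uniformly over neutral algorithms. Let $0\le y<y'\le1$ and $\eta=y'-y$. Condition on checkpoint $y$ and fix a survivor $x$. Let $\ph\ge0$ vanish outside $\{\Xi>y'\}$, and let $S_\ph$ be the sum of $\ph$ over the descendants of $x$ surviving at checkpoint $y'$.
\begin{enumerate}[(i)]
\item We have $\E S_\ph\le2Ne^{\lambda_0\eta/\eps}\,\pi_y(\ph)(x)$.
\item If $\eta\le r'$, there is an event $\calE$, determined at checkpoint $y'$ and not depending on $\ph$, such that $\P(\calE)\le2Ne^{(\lambda_0\eta-c_1)/\eps}$ and, whenever $\ph$ vanishes outside the calm paths,
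\[
\E[S_\ph\one_{\calE^c}]\le2Ne^{(\lambda(x[y])+2\delta)\eta/\eps}\,\pi_y(\ph)(x).
\]
\end{enumerate}
Moreover, $\lambda$ varies by less than $\delta$ between points of $\{0\le\xi\le1\}$ at distance less than $r$.
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{th:amp}]
Take $\delta<1/2$ and $r,r',c_1$ as above. Fix an integer $K'\ge2(L+1)/c_1$. Choose $\eta=1/n\le r'$ with $\lambda_0\eta\le c_1/4$ and $(K+K')\lambda_0\eta\le\delta$. Then choose $c\le c_1/8$ with $(n+1)c<\delta$. Put checkpoints at $z_j=j\eta$.

Call block $j$ spoiled if $\calE$ occurs for some survivor of checkpoint $z_j$. Given the past, this has probability at most $2N^2e^{(\lambda_0\eta-c_1)/\eps}\le2e^{-c_1/(2\eps)}$. So the probability that more than $K'$ blocks are spoiled is at most $2^n(2e^{-c_1/(2\eps)})^{K'}\le e^{-L/\eps}$.

A path of $F$ is calm on all but at most $K$ blocks. Fix a set $J$ of at most $K+K'$ blocks. We count the successful replicas in $F$ for which every block outside $J$ is calm and unspoiled. Set
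\[
f_j(x)=2Ne^{\lambda_0\eta/\eps}\quad(j\in J),\qquad f_j(x)=2Ne^{(\lambda(x[z_j])+2\delta)\eta/\eps}\one_{\{x\text{ calm on block }j\}}\quad(j\notin J).
\]
Consider a survivor $x$ of checkpoint $z_j$. By backward induction on $j$, using (P1) and Proposition~\ref{pro:block}, the conditional mean number of its successful descendants in $F$ that meet the requirement on the blocks $l\ge j$ is at most $\pi_{z_j}(\one_F\prod_{l\ge j}f_l)(x)$. The mean of our count is therefore at most
\[
N\,\E\Big[\one_F(X)\prod_{j<n}f_j(X)\Big]\le N(2N)^n\,\E\big[e^{(\Lambda(X)+4\delta)/\eps}\one_F(X)\big].
\]
Here we used that $\lambda(x[z_j])\le\lambda(x[z])+\delta$ throughout a calm block. Summing over the at most $2^n$ sets $J$ proves the theorem with $5\delta$ in place of $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:block}}\label{sec:proofblock}

We keep the setting of the proposition. Let $\rho$ and $\zeta$ be functions of the path, with values in $]y,\infty]$, such that $\{\rho\le z\}$ and $\{\zeta\le z\}$ belong to $\filt_z$. We call them the removal level and the escape level. A descendant of $x$ is a \emph{member} at level $z$ if $\rho>z$. We follow the algorithm until the first level $z\le y'$ at which a member has $\zeta\le z$, or until checkpoint $y'$ if there is none. Let $\calM$ be the set of members at that moment, before any retirement or splitting.

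\begin{Lem}\label{lem:family}
Let $s$ be positive, continuous and increasing on $[y,y']$. Assume that for $y\le z\le z'\le y'$, almost surely,
\[
\rho\wedge\zeta>z\ \Longrightarrow\ \Xi>z,\qquad\text{and}\qquad\rho>z\ \Longrightarrow\ \pi_z(\cdot,\{\rho>z'\})\ge s(z)/s(z').
\]
Then, for every $\ph\ge0$ that vanishes on $\{\rho\le y'\}$,
\[
\E\sum_{i\in\calM}\ph(X^i)\le N\,\frac{s(y')}{s(y)}\,\pi_y(\ph)(x).
\]
\end{Lem}

\begin{proof}
We may assume that $\ph$ is bounded. Let $\nu_z$ be the number of members at level $z$, and set
\[
Y=\frac1{s(z)\,\nu_z}\sum_{i\text{ member}}\pi_z(\ph)(X^i),
\]
with $Y=0$ if $\nu_z=0$. We show that $Y$ is a supermartingale along the successive steps of the algorithm.

\smallskip\noindent\underline{Step 1: between two splittings.} By (P1), the members produced by the last resampling are conditionally independent. Fix one of them, $i$, and levels $z\le z'$. If $\ph(X^i)>0$, then $i$ is a member up to level $y'$. Given the information at level $z$, each of the other $\nu_z-1$ members is still a member at level $z'$ with probability at least $t=s(z)/s(z')$. These events are independent of each other and of $X^i$. Now
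\[
\E\,\frac1{1+{\rm Bin}(\nu-1,t)}=\frac{1-(1-t)^\nu}{\nu t}\le\frac1{\nu t}.
\]
Hence $z\mapsto1/(s(z)\nu_z)$ is a supermartingale under the finite measure $\ph(X^i)\,d\P$. It is bounded and right-continuous. We stop it at the next level of the algorithm or at the first escape level, whichever is smaller, and we sum over $i$. By (P1), the conditional mean of $Y$ has not increased.

\smallskip\noindent\underline{Step 2: at a splitting.} No escape has occurred, so all members are survivors. Their branching numbers $B_i$ are therefore exchangeable. With the convention $0/0=0$, the ratios $B_i/\sum_{j\text{ member}}B_j$ have the same conditional mean, which is at most $1/\nu_z$. A child has the same membership and the same value of $\pi_z(\ph)$ as its parent. So the conditional mean of $Y$ does not increase.

\smallskip
Initially $Y=\pi_y(\ph)(x)/s(y)$. There are finitely many steps, and at the end $s(z)\nu_z\le s(y')N$. Fatou's lemma and (P1) conclude the proof.
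\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:block}]
\emph{Proof of (i).} Take $\rho=\Xi$, $\zeta=\infty$ and $s(z)=e^{\lambda_0(z+h)/\eps}-1$. By \eqref{eq:gen}, $s(\xi(X))$ is a submartingale in $\Sigma$, and it vanishes at level $-h$. Optional stopping gives $p_{z'}(v)\ge s(z)/s(z')$ when $\xi(v)=z$. Lemma~\ref{lem:family} applies, and $s(y')/s(y)\le2e^{\lambda_0\eta/\eps}$.

\smallskip\noindent\emph{Proof of (ii).} Let $\ell=\lambda(x[y])$ and $r'<h$. Let $\tau$ be the first of the following three times after $T_y$: the time when $g\ge\ell+\delta$ (an escape), the time when $\xi\le y-r'$ (a fall), and $T_{y'}$. Ties are resolved in this order. Set $\zeta=m_\tau$ for an escape and $\rho=m_\tau$ for a fall. In all other cases $\zeta$ and $\rho$ are infinite. Take
\[
s(z)=e^{(\ell+2\delta)(z-y+r')/\eps}-1 .
\]
By \eqref{eq:gen}, $s(\xi(X))$ is a submartingale up to $\tau$, and it vanishes at a fall. Starting from level $z$ before $\tau$, the probability of a fall before $T_{z'}$ is thus at most $1-s(z)/s(z')$. The hypotheses of Lemma~\ref{lem:family} hold, and $s(y')/s(y)\le2e^{(\ell+2\delta)\eta/\eps}$.

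We claim that, if $r'$ is small enough in terms of $\delta$, there is $c_1>0$ such that
\begin{equation}\label{eq:escape}
\P_{x[y]}(\text{escape})\le e^{-c_1/\eps}.
\end{equation}
On $\{g\ge\delta/2\}$ we have $b\cdot\nabla\xi\le-c\delta$. We can therefore fix $K_1$ so that $\Phi=g-\ell-\delta/2+K_1(\xi-y)$ satisfies $b\cdot\nabla\Phi\le-1$ on this set. We can then fix $\alpha>0$ so that $\calL e^{\alpha\Phi/\eps}\le0$ on it. Both constants are independent of $r'$, $x$ and $y$. On the rest of the window $\{|\xi-y|\le r'\}$ we have $\Phi\le K_1r'$, so $\calL e^{\alpha\Phi/\eps}\le C\eps^{-1}e^{\alpha K_1r'/\eps}$. By \eqref{eq:gen}, $\calL e^{\lambda_0(\xi-y+r')/\eps}\ge1$ in the window, so the mean exit time from it is at most $e^{2\lambda_0r'/\eps}$. Finally $\Phi\le0$ at $x[y]$, and $\Phi\ge\delta/2-K_1r'$ at an escape. Dynkin's formula gives
\[
\P_{x[y]}(\text{escape})\;e^{\alpha(\delta/2-K_1r')/\eps}\le1+C\eps^{-1}e^{(\alpha K_1+2\lambda_0)r'/\eps}.
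\]
For small $r'$ this yields \eqref{eq:escape} with $c_1=\alpha\delta/4$.

Choose $r$ so that, within distance $r$ of any point of $\{0\le\xi\le1\}$, $\xi$ varies by less than $r'$ and $g$ by less than $\delta$. Calm paths then neither fall nor escape. Let $\calE$ be the event that some member escapes. Lemma~\ref{lem:family} with $\ph=\one_{\{\zeta<\infty\}}$, together with \eqref{eq:escape}, bounds $\P(\calE)$. On $\calE^c$, every calm descendant at checkpoint $y'$ belongs to $\calM$, so the lemma also bounds $\E[S_\ph\one_{\calE^c}]$.
\end{proof}

\section{The mirror law}\label{sec:mirror}

\subsection{Statement of the result}

Let $\psi$ solve $\dot\psi=\tilde b(\psi)$ with $\psi_0=x_0$. In this section we assume that $\psi$ reaches level $1$, and that it lies in $\calD$ up to and including that time, where we stop it. Then $\xi$ increases along $\psi$, and we write $\psi[z]$ for its point at level $z$. By \eqref{eq:R}, $I(\psi)=\int_0^1\lambda(\psi[z])\,dz$. For a path with $\Xi>z$, let
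\[
d_z(x)=\sup_{t\le T_z}\big|x_t-\psi[m_t]\big|.
\]

\begin{The}\label{th:mirror}
Let $\delta>0$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that, for every neutral algorithm with $N\le e^{c/\eps}$, all successful replicas satisfy $d_1\le\delta$ with probability at least $1-e^{-c/\eps}$.
\item If $\eps\log(NM)\to0$, then for every neutral algorithm $\overline p_M\le e^{-(I(\psi)-\delta)/\eps}$ w.h.p.
\item If $B=\{\xi>1\}$, then AMS with any $N=N_\eps$ and $k=k_\eps$ such that $\eps\log N\to0$ satisfies $\eps\log\hat p+\kappa^+I(\psi)\to0$ in probability.
\end{enumerate}
\end{The}

\begin{Rem}[On apparent bias with a single channel]
Consider the Langevin dynamics for $V(u,v)=\frac12u^2+\frac12(v-u)^2$, modified far away to make the drift bounded. Take $\xi=u$, up to normalization, $A=\{u\le u_0/2\}$ and $B=\{u>1\}$. The mirror drift is $(2u-v,u-v)$. It has the eigenvalue $G=(1+\sqrt5)/2$. Start from the eigenvector $x_0=(u_0,(2-G)u_0)$, with $u_0>0$ small. Then $\psi$ is a segment in $\calD$ on which $\lambda=Gu$, so $I(\psi)=G(1-u_0^2)/2$. Joining the reversed gradient line that ends at $(1,1)$ costs only $\frac12+O(u_0^2)$. So AMS with $N=\eps^{-100}$ replicas returns roughly $p^{1.618}$.
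\end{Rem}

\subsection{Proof of Theorem~\ref{th:mirror}}

We need two lemmas, which are proved in Section~\ref{sec:prooflem}.

\begin{Lem}\label{lem:local}
Let $\Omega\subset\calD$ be compact and $\delta>0$. There is $c>0$ such that, for all $v\in\Omega$ with $0\le\xi(v)\le1$:
\begin{enumerate}[(i)]
\item $e^{-(\lambda(v)+\delta)t/\eps}-e^{-c/\eps}\le p_{\xi(v)+t}(v)\le e^{-(\lambda(v)-\delta)t/\eps}+e^{-c/\eps}$ for all $t\ge0$;
\item $\P_v\big(\exists\,t'\le t<\tau_A:\ |X_{t'}-v|>\delta,\ \xi(X_t)\ge\xi(v)\big)\le e^{-c/\eps}$;
\item $\P_v\big(\exists\,t<\tau_A:\ |X_t-v|>\sqrt\eps,\ \xi(X_t)\ge\xi(v)\big)\le e^{-c/\sqrt\eps}$.
\end{enumerate}
The lower bound in (i) holds uniformly on the whole of $\{0\le\xi\le1\}$.
\end{Lem}

\begin{Lem}\label{lem:count}
Let $k\le n$, with $\eps\log n\to0$, and let $0=Z_0<Z_1<\cdots$ be random levels. Assume that, given the past, $Z_{q+1}$ is the $k$-th smallest value of $\Xi$ among $n$ independent diffusions started from points of $\{\xi=Z_q\}$. Let $z_1\le1$ and let $z\in[0,z_1]\mapsto\gamma[z]\in\calD$ be continuous. Assume that the largest distance between these points and $\gamma[Z_q]$, over all $q$ with $Z_q<z_1$, tends to $0$ in probability. Then
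\[
\eps H_n\,{\rm card}\{q:Z_q<z_1\}\longrightarrow\int_0^{z_1}\lambda(\gamma[z])\,dz\quad\text{in probability}.
\]
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{th:mirror}]
\emph{Proof of (i).} We may take $\delta$ so small that the closed $3\delta$-neighborhood $\Omega$ of $\psi$ lies in $\calD$. Fix $z\in\,]0,1]$ and let $F_z=\{\Xi>z,\ \delta\le d_z\le3\delta\}$. We first show that a survivor of checkpoint $z$ lies in $F_z$ with exponentially small probability.

Paths of $F_z$ stay in $\Omega$ until $T_z$. Given $r$ and $L$, we can thus choose $T$, and then $K$, so that the paths of $F_z$ with $T_z>T$ or $n_r>K$ have probability at most $e^{-L/\eps}$. Here $n_r$ is counted up to $T_z$, and $K$ exists because $n_r$ is bounded near the compact set $\{I\le L+1\}$. By Proposition~\ref{pro:block}(i), the algorithm produces such a path with probability at most $2N^2e^{(\lambda_0-L)/\eps}$.

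To the remaining paths we apply Theorem~\ref{th:amp}, with final level $z$, and then Varadhan's bound. The functional $\int_0^T\lambda(\phi_t)\,d(m_t\wedge z)$ is continuous for uniform convergence, because the measures $d(m\wedge z)$ converge weakly. The resulting exponent is therefore, up to an arbitrarily small loss, the minimum of $R(\phi)$ over the paths $\phi:[0,t]\to\Omega$ with
\[
t\le T,\qquad\phi_0=x_0,\qquad\xi(\phi_t)=m_t=z,\qquad\sup_{t'\le t}|\phi_{t'}-\psi[m_{t'}]|\ge\delta .
\]
Paths of bounded action in $\Omega$ have bounded duration, so this minimum is attained and does not depend on $T$ for large $T$. Suppose that it is zero. By \eqref{eq:R}, $\dot\phi=b(\phi)$ whenever $\xi(\phi)<m$. Since $b\cdot\nabla\xi<0$ on $\Omega$, a path that drops below its maximum can never regain it. So $\xi(\phi)=m$ throughout. Then $\{\dot m=0\}$ is a null set, again because $b\cdot\nabla\xi<0$. Hence $\dot\phi=\tilde b(\phi)$ and $\phi=\psi$, a contradiction. The minimum is therefore positive.

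Let $c_2$ be the constant of Lemma~\ref{lem:local}(ii). Take checkpoints $z_j=j\eta$ such that $\lambda_0\eta<c_2/2$ and $\psi[\cdot]$ moves by less than $\delta$ on each block. Suppose that a successful replica has $d_1>\delta$, and let $j$ be the last index with $d_{z_j}\le\delta$. Either its ancestor at checkpoint $z_{j+1}$ lies in $F_{z_{j+1}}$, or this ancestor moves more than $\delta$ away from its entrance point in $\Omega$ during block $j$. By Proposition~\ref{pro:block}(i), the second case has probability at most $2N^2e^{-c_2/(2\eps)}$. Summing over $j$ proves (i).

\smallskip\noindent\emph{Proof of (ii).} Let $F=\{\Xi>1,\ d_1\le\delta'\}$ with $\delta'$ small. Since $R\ge0$, the same use of Varadhan's bound gives $\E[e^{\Lambda(X)/\eps}\one_F]\le e^{o(1/\eps)}$. Hence $\P(X\in F)\le e^{-(I(\psi)-C\delta')/\eps}$. By (i), w.h.p. all successful replicas of all $M$ runs lie in $F$. We conclude by (P2) and Markov's inequality.

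\smallskip\noindent\emph{Proof of (iii).} Call an iteration bad if some survivor has its entrance point farther than $\delta$ from $\psi[Z_q]$. Modify AMS as follows. At the first bad iteration, choose one survivor uniformly, give it the branching number $2$, delete the others, and continue with AMS for two replicas. This algorithm is neutral, and its successful replicas inherit the chosen entrance point. By (i), a bad iteration occurs with probability at most $Ne^{-c/\eps}\to0$. Lemma~\ref{lem:count} with $n=N$ now gives $\eps H_NQ\to I(\psi)$. Since $N^{-1}\le\hat p\,(1-k/N)^{-Q}\le1$, the claim follows.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:local} and~\ref{lem:count}}\label{sec:prooflem}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For the lower bound, use the construction in the proof of Proposition~\ref{pro:block}(ii), with $y=\xi(v)$, $\eta=r'$, and $\delta/2$ in place of $\delta$. For $t\le r'$ it gives
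\[
p_{y+t}(v)\ge\frac{s(y)}{s(y+t)}-e^{-c_1/\eps}\ge e^{-(\lambda(v)+\delta)t/\eps}-e^{-\delta r'/\eps}-e^{-c_1/\eps}.
\]
For $t>r'$ the bound is trivial once $c\le\delta r'$.

For the other claims we may assume $\delta<\min_\Omega\lambda$. Choose $\varrho\le\delta$ such that $g\ge\lambda(v)-\delta/2$ on the ball of radius $\varrho$ around each $v\in\Omega$. Choose $t_0$ such that orbits of $b$ move less than $\varrho/2$ in time $t_0$. By compactness, the orbit from $v$ enters the interior of $A$ in bounded time, and stays below level $\xi(v)$ from $t_0$ until then, both with a uniform margin. So, outside an event of probability $e^{-c/\eps}$, the diffusion stays in the ball until $t_0$ and below level $\xi(v)$ on $[t_0,\tau_A]$. This proves~(ii).

In the ball, $e^{(\lambda(v)-\delta)\xi(X)/\eps}$ is a supermartingale by \eqref{eq:gen}. The maximal inequality gives the upper bound in (i).

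For (iii), let $e$ range over the $2d$ signed basis vectors, and set $f_e(u)=e\cdot(u-v)+K(\xi(u)-\xi(v))$. For large $K$ we have $b\cdot\nabla f_e\le-1$ in the ball, so $e^{\alpha f_e(X)/\eps}$ is a supermartingale there for small $\alpha>0$. On the event in (iii), some $f_e$ exceeds $\sqrt{\eps/d}$. The maximal inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $\delta>0$. As long as the starting points are close to $\gamma[Z_q]$, Lemma~\ref{lem:local}(i) shows that each variable $\lambda(\gamma[Z_q])(\Xi-Z_q)/\eps$ has a tail between $e^{-t/(1-\delta)}-e^{-c/\eps}$ and $e^{-t/(1+\delta)}+e^{-c/\eps}$. We can thus construct two i.i.d. sequences $(E_q)$ and $(E'_q)$, distributed as the $k$-th smallest of $n$ independent standard exponential variables, such that
\[
(1-\delta)\,\eps E_q\le\lambda(\gamma[Z_q])\,(Z_{q+1}-Z_q)\le(1+\delta)\,\eps E'_q ,
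\]
except with conditional probability $2ne^{-c/\eps}$ at each step. These variables have mean $H_n$ and variance at most $H_n^2$. Since $1/n\le H_n\le1+\log n$, for each $t>0$ the number $t/(\eps H_n)$ tends to infinity and is subexponential. Over that many steps, w.h.p. no exception occurs. By Chebyshev's inequality, $\eps\sum E_q$ and $\eps\sum E'_q$ tend to $t$, and $\eps\max E'_q\to0$. The middle terms thus form a Riemann sum with vanishing mesh. The result follows by letting $\delta\to0$.
\end{proof}

\section{The number of independent runs}\label{sec:runs}

\subsection{Statement of the main result}

We now assume that the rare event has an instanton along which $\xi$ increases.

\begin{Ass}\label{ass:inst}
We have $-\eps\log p\to I^*<\infty$. There is a continuous curve $z\in[0,1]\mapsto\gamma[z]$, with $\xi(\gamma[z])=z$, such that $\sup_{t\le T_1}|X_t-\gamma[m_t]|\to0$ in probability, conditionally on $\tau_B<\tau_A$.
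\end{Ass}

For the sharp threshold we also ask that it consist of a climb, possibly followed by a free descent.

\begin{Ass}\label{ass:climb}
There is $z^*\in\,]0,1]$ such that $\gamma[z]\in\calD$ for $z<z^*$, and $\lambda(\gamma[z])=0$ for $z>z^*$.
\end{Ass}

Set
\[
\Lambda(\gamma)=\int_0^1\lambda(\gamma[z])\,dz,\qquad R^*=I^*-\Lambda(\gamma),\qquad R_{N,k}=I^*-\kappa^-\Lambda(\gamma).
\]
When $I^*$ is the action of a parametrization of $\gamma$, formula \eqref{eq:R} shows that $R^*$ is its action with respect to the mirror drift.

\begin{The}\label{th:runs}
Let Assumption~\ref{ass:inst} hold.
\begin{enumerate}[(i)]
\item For each $\delta>0$ there is $c>0$ such that, for every neutral algorithm with $N\le e^{c/\eps}$ and every $M\le e^{(R^*-\delta)/\eps}$, we have $\overline p_M/p\to0$ in probability.
\item Let Assumption~\ref{ass:climb} hold too, and consider AMS with fixed $N$ and $k$. Then, in probability,
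\[
\frac{\overline p_M}{p}\longrightarrow\begin{cases}0&\text{if }\limsup\eps\log M<R_{N,k},\\ 1&\text{if }\liminf\eps\log M>R_{N,k}.\end{cases}
\]
\item Under both assumptions, some neutral algorithm achieves $\overline p_M/p\to1$ with $\eps\log(NM)\to0$ if and only if $R^*=0$.
\end{enumerate}
\end{The}

Since $R_{N,k}\to R^*$ as $N\to\infty$, the exponent in (i) cannot be improved. For fixed $N$, the lower bound in Lemma~\ref{lem:local}(i) shows that each iteration of AMS raises the level by $\eps$ with conditional probability bounded below. Thus $\E Q=O(1/\eps)$, and $R_{N,k}$ is also the exponent of the total number of simulated paths.

\subsection{Proof of Theorem~\ref{th:runs}}

The runs that carry the mean of $\hat p$ are described by the \emph{spine system}. Draw a solution $X^*$ of \eqref{eq:sde}, the spine, and suppose that $\Xi(X^*)>1$. Start $N-1$ independent \emph{free} replicas. At each iteration, the level is the $k$-th smallest value of $\Xi$ among the free replicas. If it exceeds $1$, stop. Otherwise, replace the $k$ lowest free replicas by $k$ free children of the $N-k$ survivors, the spine included. The parents are drawn from the uniform law weighted by
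\begin{equation}\label{eq:bias}
(1-k/N)\,(1+\text{number of children of the spine}),
\end{equation}
a factor whose mean is one. Let $Q^*$ be the number of splitting steps.

\begin{Pro}\label{pro:spine}
For AMS, for every $\ph\ge0$ vanishing outside $\{\Xi>1\}$ and every $q\ge0$,
\[
\E\big[\hat p(\ph)\one_{Q=q}\big]=\E\big[\ph(X^*)\one_{Q^*=q}\big].
\]
\end{Pro}

\begin{Pro}\label{pro:Q}
Let Assumptions~\ref{ass:inst} and~\ref{ass:climb} hold, and fix $N$ and $k$. Conditionally on the spine reaching $B$ before $A$, we have $\eps H_{N-1}Q^*\to\Lambda(\gamma)$ in probability.
\end{Pro}

Both are proved in Section~\ref{sec:proofspine}.

\begin{proof}[Proof of Theorem~\ref{th:runs}]
\emph{Proof of (i).} Take $r$ from Theorem~\ref{th:amp} for $\delta/3$. Let $F$ be the set of paths with $\tau_B<\tau_A$ and $\sup_{t\le T_1}|x_t-\gamma[m_t]|\le\varrho$. Choose $\varrho\le r/4$ so small that $\Lambda\le\Lambda(\gamma)+\delta/3$ on $F$. Since $\gamma$ is uniformly continuous, $n_r$ is bounded on $F$. By Theorem~\ref{th:amp}, the probability that one of the $M$ runs has a successful replica in $F$ is at most
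\[
M\big(p\,e^{(\Lambda(\gamma)+2\delta/3)/\eps}+e^{-L/\eps}\big).
\]
This tends to $0$ if $L>R^*$. By (P2) and Assumption~\ref{ass:inst}, the replicas outside $F$ contribute $o(p)$ to $\overline p_M$ in mean.

\smallskip\noindent\emph{Proof of (ii).} Let $w=(1-k/N)^Q$, so that $w/N\le\hat p\le w$ whenever $\hat p>0$. Set $w_\pm=e^{(-\kappa^-\Lambda(\gamma)\pm\delta)/\eps}$ and $\hat p'=\hat p\,\one_{w_-\le w\le w_+}$. Propositions~\ref{pro:spine} and~\ref{pro:Q} give $\E(\hat p-\hat p')=o(p)$. It is therefore enough to study averages of $\hat p'$. We have
\[
\E\hat p'\sim p,\qquad{\rm Var}(\hat p')\le p\,w_+,\qquad\P(\hat p'>0)\le Np/w_- .
\]
Take $\delta$ small. Above the threshold, $w_+/(Mp)\to0$ and Chebyshev's inequality applies. Below it, $MNp/w_-\to0$, so w.h.p. all $M$ copies of $\hat p'$ vanish.

\smallskip\noindent\emph{Proof of (iii).} Since $p\sim\E\hat p'\le w_+$, we have $R_{N,k}\ge0$, and so $R^*\ge0$. If $R^*>0$, apply (i). If $R^*=0$, choose $N_j$ with $R_{N_j,1}<1/j$ and take $M=\lceil e^{2/(j\eps)}\rceil$. By (ii), the conclusion holds when $j$ tends to infinity slowly enough as $\eps\to0$.
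\end{proof}

\subsection{Proofs of Propositions~\ref{pro:spine} and~\ref{pro:Q}}\label{sec:proofspine}

\begin{proof}[Proof of Proposition~\ref{pro:spine}]
By (P1), the law of AMS does not change if, at each iteration, all survivors are redrawn from their entrance points. The same holds for the free replicas of the spine system. A state of AMS then consists of a level $z$ and $N$ paths stopped at $T_z$. Let $G_q(i)$ be the value of $\E[\ph(X^*)\one_{Q^*=q}]$ for the spine system started from this state, with the spine extending path $i$. We prove by induction on $q$ that, from every state,
\[
\E\Big[(1-k/N)^q\,\one_{Q=q}\sum_i\ph(X^i)\Big]=\sum_iG_q(i).
\]
The proposition is the case of the initial state.

Extend the $N$ paths independently. Let $Z^{-i}$ be the $k$-th smallest value of $\Xi$ among the extensions other than $X^i$. If $\Xi(X^i)>1$, then AMS stops if and only if $Z^{-i}>1$. This proves the case $q=0$.

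For $q+1$, apply the induction hypothesis after one iteration. A survivor and its children give equal terms. So the left side equals
\[
\sum_i\E\big[\one_{\{Z^{-i}<1\}}\one_{\{\Xi(X^i)>Z^{-i}\}}(1-k/N)\,B_i\,G'_q(i)\big],
\]
where $B_i$ is the branching number of $i$ and $G'_q$ refers to the new state. Indeed, $i$ survives exactly when $\Xi(X^i)>Z^{-i}$, and the level is then $Z^{-i}$. The factor $(1-k/N)B_i$ is the weight \eqref{eq:bias}. The level $Z^{-i}$ is independent of $X^i$. By the strong Markov property, redrawing $X^i$ from that level does not change its law. Finally, $\ph>0$ already implies $\Xi>Z^{-i}$. Hence the $i$-th term is $G_{q+1}(i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Q}]
We condition on the spine $x$. By Assumption~\ref{ass:inst}, we may assume that $\sup_z|x[z]-\gamma[z]|\to0$. At each iteration, all $k$ children choose the spine with probability at least $N^{-k}$.

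\smallskip\noindent\underline{Step 1: a rough bound.} Suppose that $\lambda(x[z])\le\ell$ on an interval of levels $J$, with $\ell>0$. Start from an iteration in $J$ and consider the next $N$ iterations, as long as they remain in $J$. By the lower bound in Lemma~\ref{lem:local}(i), the following event has conditional probability at least some $c_N>0$, independent of $\ell$: every newborn is a child of the spine and exceeds its birth level by $\eps/\ell$. There are only $N-1$ older free replicas, so these iterations retire a newborn. On this event the level therefore rises by $\eps/\ell$ or leaves $J$. By the law of large numbers, w.h.p. $J$ contains at most $C_N\ell|J|/\eps$ iterations. In particular $Q^*\le C/\eps$ w.h.p.

\smallskip\noindent\underline{Step 2: the free replicas stay near the spine.} Fix $z_1<z^*$ and a compact neighborhood $\Omega\subset\calD$ of $\{\gamma[z]:z\le z_1\}$. Consider an iteration with level $Z<z_1$ after which all free entrance points lie in $\Omega$. By Lemma~\ref{lem:local}(i), the following event has conditional probability bounded below. All current free replicas have $\Xi\le Z+\eps$, and every replica born in the next $N-1$ iterations is a child of the spine that exceeds its birth level by more than $\eps$. On this event the old replicas are retired first. Unless the level passes $z_1$, all free replicas are then children of the spine born during these iterations. We call this a sweep.

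There are $O(1/\eps)$ iterations, so a union bound shows that two facts hold w.h.p. First, until the level passes $z_1$ or a free entrance point leaves $\Omega$, every window of $(\log\eps)^2$ iterations contains a sweep. Second, by Lemma~\ref{lem:local}(iii), every replica born in $\Omega$ has all its later entrance points within $\sqrt\eps$ of its birth point.

Up to and including a first exit from $\Omega$, each free replica is then linked to the spine, or to $x_0$, by at most $(\log\eps)^2+1$ births. Its entrance point at the current level $Z$ is thus within $2(\log\eps)^2\sqrt\eps$ of $x[y]$ for some $y\le Z$. Since $\xi$ is Lipschitz, $Z-y\to0$ uniformly. Hence all free entrance points are within $o(1)$ of $\gamma[Z]$, and none leaves $\Omega$ before level $z_1$.

\smallskip\noindent\underline{Step 3: conclusion.} Lemma~\ref{lem:count} with $n=N-1$ shows that the number of iterations below $z_1$, multiplied by $\eps H_{N-1}$, tends to $\int_0^{z_1}\lambda(\gamma[z])\,dz$. We apply Step 1 on $[z_1,z^*]$ with $\ell=\lambda_0$, and on $[z^*,1]$ with $\ell$ arbitrarily small. Letting $z_1\to z^*$ ends the proof.
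\end{proof}

\subsection{Application to the overdamped Langevin dynamics}

Let $b=-\nabla V$ with $V$ smooth, $\sigma={\rm Id}$ and $\eps=\beta^{-1}$. Let $x_s$ be a nondegenerate saddle point of index one. Its unstable manifold is the minimum energy path. We make two assumptions.
\begin{itemize}
\item An arc of this path runs from the interior of $A$, through $x_0$ and then $x_s$, into $B$. The function $\xi$ has a positive derivative along this arc, and $0<\xi(x_s)<1$.
\item The component $W$ of $\{V<V(x_s)\}$ that contains $x_0$ is bounded, and $\overline W\cap\overline B=\emptyset$. The only critical point of $V$ in $\overline W$ outside the interior of $A$ is $x_s$.
\end{itemize}
Let $\theta$ be the angle between the arc and $\nabla\xi$.

\begin{Cor}\label{cor:langevin}
Assumptions~\ref{ass:inst} and~\ref{ass:climb} hold, with $\gamma$ the minimum energy path and $I^*=V(x_s)-V(x_0)$. Moreover,
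\[
R^*=\int_{x_0}^{x_s}\sin^2\theta\,dV,\qquad R_{N,k}=\int_{x_0}^{x_s}(1-\kappa^-\cos^2\theta)\,dV .
\]
\end{Cor}

\begin{proof}
Before $x_s$, the arc is an orbit of $\nabla V$. It lies in $\calD$, and $\lambda\,d\xi=\cos^2\theta\,dV$ on it. After $x_s$, it is an orbit of $b$, so $\lambda=0$. It remains to check Assumption~\ref{ass:inst}. Let $\Delta=V(x_s)-V(x_0)$ and fix $\delta>0$. Following the arc, with a short segment across $x_s$, shows that $p\ge e^{-(\Delta+o(1))/\eps}$.

\smallskip\noindent\underline{Step 1: leaving the saddle point.} Take local coordinates $(y_1,y_\perp)$, tangent to an eigenbasis of the Hessian, in which the unstable and stable manifolds are coordinate subspaces. Consider a box $\{|y_1|\le\delta_1,\ |y_\perp|\le\delta_2\}$ with $\delta_2\ll\delta_1\ll\delta$. In it, $\calL y_1^2\ge c\eps$, and $\calL e^{\alpha|y_\perp|^2/\eps}\le C$ for small $\alpha>0$. So the mean exit time is $O(1/\eps)$. By Dynkin's formula, from points close to $x_s$, an exit through $\{|y_\perp|=\delta_2\}$ has exponentially small probability. From the two other faces, the flow follows the arc into $A$ or $B$ in bounded time. Hence there are $r_0,c_0>0$ with the following property. From any point within $r_0$ of $x_s$, with probability at least $1-e^{-c_0/\eps}$, the diffusion stays $\delta$-close to $x_s$ and then follows one half of the arc within distance~$\delta$.

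\smallskip\noindent\underline{Step 2: the climb.} Let $\tau^\varrho$ be the first time $X$ leaves $W$, enters $A$, or comes within $\varrho$ of $x_s$. The region visited before $\tau^\varrho$ has no critical point in its closure, so we may assume that $\tau^\varrho$ is bounded. If $X_{\tau^\varrho}\notin A$, then $V(X_{\tau^\varrho})\ge V(x_s)-C\varrho^2$. Moreover,
\begin{equation}\label{eq:grad}
I(\phi)=V(\phi_t)-V(x_0)+\frac14\int_0^t|\dot\phi-\nabla V(\phi)|^2 .
\end{equation}
Hence $p\le\P(X_{\tau^\varrho}\notin A)\le e^{-(\Delta-C\varrho^2-o(1))/\eps}$, which gives $I^*=\Delta$.

Fix $r\le r_0$ with $Cr^2<c_0/2$. Let $\chi$ be the orbit of $\nabla V$ from $x_0$, stopped at distance $r/2$ from $x_s$. By Gronwall's lemma, a given small deviation from $\chi$ adds to \eqref{eq:grad} a positive amount that does not depend on $\varrho$. Taking $\varrho$ small shows that, conditionally on $\tau_B<\tau_A$, w.h.p. the path follows $\chi$ until $\tau^r$. The probability of reaching the ball of radius $r$ at time $\tau^r$ and then violating Step 1 is at most $e^{-(\Delta+c_0/2-o(1))/\eps}=o(p)$. So w.h.p. the conditioned path follows the arc within distance $\delta$. As $\xi$ increases strictly along the arc, Assumption~\ref{ass:inst} follows.
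\end{proof}

\section{The variance with a fixed number of replicas}\label{sec:var}

\subsection{Statement of the result}

As in \cite{CMR}, we take $k=1$ and $B=\{\xi>1\}$, so that $\hat p=(1-1/N)^Q$. We work in the classical setting of the exit problem.

\begin{Ass}\label{ass:exit}
The slab $\Sigma$ is compact, $b\cdot\nabla\xi<0$ on $\Sigma$, and $A=\{\xi\le-h\}$.
\end{Ass}

For $0\le\xi(v)\le\xi(v')\le1$, let $S(v,v')$ be the infimum of $I$ over the paths from $v$ to $v'$ in $\{-h\le\xi\le\xi(v')\}$. Let $U(v,z)=\inf_{\xi(v')=z}S(v,v')$ and $I^*=U(x_0,1)$. A \emph{chain with $n$ links} is a sequence of points $v_0=x_0,v_1,\dots,v_n$ whose levels $l_j=\xi(v_j)$ satisfy $l_0\le\dots\le l_n=1$. Define
\[
D_n=\inf_{\text{chains with $n$ links}}\ \sum_{j<n}\big[S(v_j,v_{j+1})+U(v_j,l_{j+1})\big],\qquad D=\inf_nD_n .
\]

\begin{The}\label{th:var}
Under Assumption~\ref{ass:exit}, for every $N\ge2$,
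\[
\frac{N-1}{N+1}\,D\le\liminf_{\eps\to0}\big(-\eps\log\E\hat p^2\big)\le\limsup_{\eps\to0}\big(-\eps\log\E\hat p^2\big)\le\frac N{N-1}\,D .
\]
In particular, with either $\liminf$ or $\limsup$ as the inner limit,
\[
\lim_{N\to\infty}\lim_{\eps\to0}\eps\log{\rm Var}(\hat p/p)=2I^*-D .
\]
\end{The}

\begin{Rem}[On the order of the limits]
For the limit of $N\,{\rm Var}(\hat p/p)$ as $N\to\infty$, the exponent found in \cite{CMR} is $2I^*-D_2$. Let $v_1$ be the middle point of an optimal chain with two links, and let $\phi$ minimize the action from $v_1$ to level $1$. The second link costs $2I(\phi)$. By \eqref{eq:Ulocal} below, cutting $\phi$ into many short links brings this cost close to $2I(\phi)-R(\phi)$. So $D<D_2$, and the two orders of limits give different exponents, as soon as $\phi$ is not an orbit of $\tilde b$.
\end{Rem}

\subsection{Proof of Theorem~\ref{th:var}}

The proof rests on an exact equation. Condition the spine system on its spine $x$. Let $Q^*_z$ be the number of splittings at levels at most $z$, and set
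\[
\omega=\frac N{N+1},\qquad u_x(z)=\E\big[\omega^{Q^*_z}\,\big|\,X^*=x\big].
\]

\begin{Pro}\label{pro:volterra}
For all $\eps>0$ and $z\in[0,1]$,
\begin{equation}\label{eq:volterra}
u_x(z)=p_z(x_0)+\frac2{N-1}\int_{]0,z]}p_z(x[y])\,\big(-du_x(y)\big).
\end{equation}
\end{Pro}

\begin{proof}
By \eqref{eq:bias}, the newborn chooses the spine with probability $2/N$, and each free survivor with probability $1/N$. Fix a free replica born at a point $v$. After $q$ further splittings at levels at most $z$, consider $\omega^q$ times the number of its current descendants with $\Xi>z$. A retired replica is not among those counted, and $\omega(1+1/N)=1$. By (P1), the conditional means of this quantity thus form a bounded martingale. Its mean at level $z$ is therefore $p_z(v)$.

Each of the $N-1$ free replicas at level $z$ descends from exactly one initial free replica or child of the spine. Summing over these ancestors gives
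\[
(N-1)\,u_x(z)=(N-1)\,p_z(x_0)+\frac2N\,\E\sum_{q\ge1:\,Z_q\le z}\omega^q\,p_z(x[Z_q]).
\]
Finally, $\omega^{q-1}-\omega^q=\omega^q/N$, so the measure $-du_x$ equals $N^{-1}\E\sum_{q\ge1}\omega^q\delta_{Z_q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
Since the level sets are smooth and the diffusion is elliptic, the standard exit estimates apply \cite[Chapter 4]{FW}. Namely, $U$ is continuous and $-\eps\log p_z(v)\to U(v,z)$ uniformly. Also, if $\xi(v)<\xi(v')$, then from all points close enough to $v$, the entrance point at level $\xi(v')$ falls in a given neighborhood of $v'$ with probability at least $e^{-(S(v,v')+\delta)/\eps}$. Lemma~\ref{lem:local} holds on all of $\{0\le\xi\le1\}$. Together with the proof of Proposition~\ref{pro:block}(i), it gives
\begin{equation}\label{eq:Ulocal}
U(v,\xi(v)+t)\le\lambda_0t,\qquad U(v,\xi(v)+t)=(\lambda(v)+o(1))\,t\quad\text{as }t\to0,\text{ uniformly in }v.
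\end{equation}

Write $1-1/N=\omega^\alpha$. Then $1\le\alpha\le N/(N-1)$, because $n\log(1+1/n)$ increases with $n$. Proposition~\ref{pro:spine} gives $\E\hat p^2=\E[\omega^{\alpha Q^*}\one_{\Xi(X^*)>1}]$. By Jensen's inequality,
\begin{equation}\label{eq:sandwich}
\E\big[u_X(1)^\alpha\,\one_{\Xi(X)>1}\big]\le\E\hat p^2\le\E\big[u_X(1)\,\one_{\Xi(X)>1}\big].
\end{equation}

\smallskip\noindent\underline{Step 1: lower bound on $\E\hat p^2$.} Fix a chain. We may assume that its levels increase strictly. Indeed, a link between equal levels can be merged with the previous link, and a point $v_1$ at level $0$ can be moved slightly upwards at a small cost. Take small neighborhoods $O_j$ of the points $v_j$. Let $F$ be the event that $\Xi>1$ and that $X[y]\in O_j$ for all $y\in[l_j,l_j+\eps]$ and $j<n$. By Lemma~\ref{lem:local}(i)--(ii), the probability of climbing by $\eps$ while moving little is bounded below. The exit estimates then give $\P(F)\ge\exp(-(\sum_jS(v_j,v_{j+1})+\delta)/\eps)$.

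By Lemma~\ref{lem:local}(i), a splitting occurs in $]l_j,l_j+\eps]$ with conditional probability bounded below. So $u_x(l_j)-u_x(l_j+\eps)\ge c\,u_x(l_j)$. On $F$, equation \eqref{eq:volterra} then yields
\[
u_X(l_{j+1})\ge c\,u_X(l_j)\,e^{-(U(v_j,l_{j+1})+\delta)/\eps}.
\]
With \eqref{eq:sandwich}, this proves that $\limsup(-\eps\log\E\hat p^2)\le\alpha D$.

\smallskip\noindent\underline{Step 2: upper bound on $u_x$.} For every $\delta>0$ and small $\eps$, uniformly in $v$ and $z$,
\[
p_z(v)\le(1+\delta)\,e^{-(1-\delta)U(v,z)/\eps}.
\]
When $z-\xi(v)$ is below a small constant, this follows from Lemma~\ref{lem:local}(i) and \eqref{eq:Ulocal}. Otherwise $U$ is bounded below, and it follows from the uniform convergence.

Let $\Gamma_z(x)$ be the infimum of $\sum_jU(x[l_j],l_{j+1})$ over all finite partitions $(l_j)$ of $[0,z]$. It is nondecreasing in $z$, and $\Gamma_z-\Gamma_y\le U(x[y],z)$, so it is Lipschitz. Put
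\[
G(z)=(1-\delta)\Gamma_z(x)/\eps,\qquad f=e^Gu_x,\qquad\mu=2(1+\delta)/(N-1).
\]
Equation \eqref{eq:volterra} and an integration by parts give
\[
f(z)\le1+\delta+\mu\int_{]0,z]}e^G(-du_x)=1+\delta+\mu\Big(1-f(z)+\int_0^zf\,dG\Big).
\]
By Gronwall's lemma, $f\le(1+\delta)e^{\mu G/(1+\mu)}$. Thus, for every positive $\kappa<(N-1)/(N+1)$ and small $\eps$, we have $u_x(1)\le2e^{-\kappa\Gamma_1(x)/\eps}$ for all $x$.

\smallskip\noindent\underline{Step 3: upper bound on $\E\hat p^2$.} Paths with $T_1>T$ are negligible for large $T$. We apply Varadhan's bound in \eqref{eq:sandwich}, with the lower semicontinuous envelope of $\Gamma_1$. Since $\kappa<1$, it is enough to prove that
\begin{equation}\label{eq:lsc}
I(\phi)+\liminf_i\Gamma_1(x^i)\ge D
\end{equation}
whenever paths $x^i$ with $\Xi>1$ and $T_1\le T$ converge to $\phi$ uniformly on $[0,T]$.

Fix $\delta>0$, and $r$ such that $\lambda$ varies by less than $\delta$ over distances less than $r$. Then $n_r(x^i)\le K$ for some $K$. Take a nearly optimal partition for $x^i$ and a small $\eta>0$. Merge consecutive intervals shorter than $\eta$ into intervals of length at most $2\eta$, so that at most $2/\eta+1$ intervals remain. On a merged interval where $x^i$ is calm, \eqref{eq:Ulocal} shows that the cost grows by at most $3\delta$ times the length. There are at most $K$ other merged intervals, and each costs at most $2\lambda_0\eta$.

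Along a subsequence, the entrance times at the remaining levels converge to times $t_j$. The points $\phi_{t_j}$ form a chain, and the pieces of $\phi$ between them are admissible for $S$. By continuity of $U$, the left side of \eqref{eq:lsc} is at least $D-3\delta-2K\lambda_0\eta$. Letting $\eta\to0$ and then $\delta\to0$ proves \eqref{eq:lsc}.

\smallskip
Finally, $\kappa^+I(\psi)>I^*$, so Theorem~\ref{th:mirror}(iii) gives $\hat p/p\to0$ in probability. Hence ${\rm Var}(\hat p)\ge(1-o(1))p^2$, and the variance has the same exponent as the second moment.
\end{proof}

\section{Conclusions and practical recommendations}\label{sec:conc}

Our results have three consequences for the use of splitting at small noise.
\begin{itemize}
\item With a fixed number of replicas, the exponent of the cost depends on $\xi$ only through its gradient along the instanton. For the Langevin dynamics, the level sets should cut the minimum energy path at right angles. A global approximation of the committor function is not needed.
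\item Agreement between different values of $N$ does not show that the result is accurate, since all large subexponential values of $N$ give the same exponent $I(\psi)$. Comparing different reaction coordinates, as recommended in \cite{BGGLR}, is a stronger test because it changes $\psi$.
\item The variance can overstate the cost exponentially. If some intermediate level is cheaper to reach away from the instanton than along it, then $D<2I^*$. The exponent $R^*$ does not depend on such regions.
\end{itemize}

Three questions are not settled here. When $R^*>0$, we have shown that $NM$ must be exponentially large, but we have not found the best trade-off when $N$ itself is exponentially large; its exponent may be smaller than $R^*$. For a given $N$, Theorem~\ref{th:var} leaves a gap of order $1/N$. Lastly, our proofs concern continuous time, and a fixed time step would require a separate analysis.

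\end{document}
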